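\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\bt}{\boldsymbol{t}}

\begin{document}

\title[Asymptotic bounds from distinguished divisors]{A short proof of the asymptotic bounds for codes from distinguished divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha_q(\delta)$ and $\alpha_q^{\rm lin}(\delta)$ be the best asymptotic rates of arbitrary and of linear $q$-ary codes with relative distance $\delta$. Niederreiter and \"Ozbudak bounded both functions from below by means of distinguished divisors of global function fields. We give a short proof of their bounds, based on a comparison of two Euler products. Their statement has optional parameters $\gamma_2,\gamma_3,\ldots$ for places of higher degree. When these are taken to be zero, as in all of their examples, we obtain the bounds unchanged. With positive parameters the statement can contradict the Plotkin bound. We identify the missing term and prove the corrected bounds for all values of the parameters.
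\end{abstract}

\maketitle

\noindent\emph{Keywords:} Asymptotic bounds for codes, distinguished divisors, global function fields, zeta function.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification:} Primary 94B27, 94B65; Secondary 11R58, 14G50.

\section{Introduction}

Fix a prime power $q$. A code $C\subseteq\F_q^n$ with minimum distance $d$ has rate $(\log_q|C|)/n$ and relative distance $d/n$. For $0\le\delta\le1$, let $\alpha_q(\delta)$ be the supremum of the limiting rates of sequences of codes whose lengths tend to infinity and whose relative distances tend to $\delta$. Allowing only linear codes defines $\alpha_q^{\rm lin}(\delta)$. The two functions are nonincreasing, and by the Plotkin bound they vanish for $\delta\ge1-1/q$ (see \cite[Section 1.3]{TV}).

Suppose that, along a sequence of global function fields over $\F_q$ of growing genus, the number of rational places divided by the genus tends to $\gamma>0$. Then the Tsfasman-Vl\u{a}du\c{t}-Zink bound \cite{TVZ} gives
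\begin{equation}\label{tvz}
\alpha_q^{\rm lin}(\delta)\ge1-\delta-\frac1\gamma .
\end{equation}
Vl\u{a}du\c{t} \cite{V} and Xing \cite{X1} did better for some $\delta$ by choosing the underlying divisor class with care. Nonlinear codes entered the subject with Elkies \cite{E} and Xing \cite{X2}. Using such codes, Niederreiter and \"Ozbudak \cite{NO1} showed that $\log_q(1+q^{-3})$ may be added to the right side of (\ref{tvz}) if $\alpha_q^{\rm lin}$ is replaced by $\alpha_q$, and Stichtenoth and Xing \cite{SX} found a simpler route to this gain. Niederreiter and \"Ozbudak then combined the two approaches in \cite{NO2} and \cite{NO3}; see \cite{M} and \cite{YQ} for related refinements.

Our subject is the main result of \cite{NO3}, namely its Theorem 6.3 together with the linear version, Corollary 6.4. (All references to \cite{NO3} are to the arXiv version of November 2006; we have not compared the journal version.) These results involve freely chosen lower bounds $\gamma_l\ge0$ for the asymptotic number of places of degree $l$ per unit of genus. For the choice $\gamma_2=\gamma_3=\cdots=0$, which is available for every sequence of fields, we prove them exactly as stated. For arbitrary $\gamma_l$ they are false as stated, as Example \ref{ex.false} shows, because the Euler factors of the places of higher degree are missing from a divisor count. Theorem \ref{thm.main} covers arbitrary $\gamma_l$ with these factors restored, and Corollary \ref{cor.NO} expresses the outcome in the terms of \cite{NO3}.

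The codes are essentially those of \cite{NO3}. The choice of a divisor class that avoids a small set goes back to \cite{V} and \cite{X1}, and the averaging over translates of local expansions to \cite{X2} and \cite{NO1}. The analysis is simplified in three ways.
\begin{enumerate}
\item We define the set $\sV$ of divisors to be avoided by the Hamming weight itself, so that the minimum distance needs no computation.
\item We bound the quotient of $|\sV|$ by the class number directly, by dividing one Euler product by another. This replaces the exact enumeration in \cite[Section 3]{NO3} and both asymptotic results imported in that paper: the divisor estimate from \cite[Lemma 3.4.10]{TV} and the class number bound from \cite{T}.
\item We leave the variable $z\le1/q$ of the Euler product free. Lowering the degree by one then visibly gains a factor $q$, so no partial derivatives, monotonicity or continuity of the exponent are needed. The degenerate case, for which \cite{NO3} appeals to the main theorem of \cite{NO1}, becomes the case where $\sV$ is empty.
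\end{enumerate}
Bounding a coefficient by a value of its generating series is a classical device, often called Rankin's trick. The ratio of the number of positive divisors to the class number was studied through the zeta function in \cite{TV2} and \cite{CCX}, and Lemma \ref{lem.ratio} is in the same spirit. From the theory of function fields, our proof uses only Riemann's inequality and the standard properties of the zeta function, including Weil's theorem.

Section \ref{sec.code} constructs the codes, and Section \ref{sec.count} bounds $|\sV|$. The asymptotic bounds follow in Section \ref{sec.main}. Section \ref{sec.ex}, which is not needed for the proofs, shows that a correction is unavoidable.

\section{The Code Construction}\label{sec.code}

Throughout the paper we fix an integer $m\ge1$ and real numbers $x_1,\ldots,x_m\ge0$ and $\delta>0$. We put
\[
w=2\sum_{l=1}^m(l+1)x_l,\qquad y=1-\delta-w,
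\]
and we assume that $y>0$. Let $\sT$ be the set of real vectors $\bt=(t_1,\ldots,t_m)$ with
\[
0\le t_l\le2x_l+\sum_{\nu=l+1}^m x_\nu\quad(1\le l\le m),\qquad\sum_{l=1}^m(l+1)t_l\le w.
\]

Let $F$ be a global function field with full constant field $\F_q$, genus $g$, class number $h$, and rational places $P_1,\ldots,P_n$, where $n\ge1$. We write $v_P(D)$ for the coefficient of a place $P$ in a divisor $D$, and $\sL(D)$ for the Riemann-Roch space. A divisor $D\ge0$ is called positive.

\begin{definition}\label{def.V}
For a positive divisor $D$ and $0\le l\le m$, let $j_l(D)$ be the number of $i$ with $v_{P_i}(D)=m-l$. For an integer $r$, let $\sV(r)$ be the set of positive divisors $D$ of degree $r$ such that
\[
j_0(D)<\delta n\qquad\text{and}\qquad\tfrac1n\bigl(j_1(D),\ldots,j_m(D)\bigr)\in\sT .
\]
\end{definition}

\begin{proposition}\label{prop.code}
Put $X_l=\lfloor x_ln\rfloor$ and
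\[
\mu=\frac{n!}{X_1!\cdots X_m!\,(n-X_1-\cdots-X_m)!}\prod_{l=1}^m\bigl((q-1)q^{l-1}\bigr)^{X_l}.
\]
If $|\sV(r)|<h$, then there is a code $C\subseteq\F_q^n$ with $|C|\ge q^{r+1-g-mn}\mu$ in which distinct words differ in at least $\delta n$ positions. If $x_1=\cdots=x_m=0$, then $C$ can be taken linear.
\end{proposition}

\begin{proof}
There are $h$ divisor classes of degree $r$, so some divisor $G$ of degree $r$ is equivalent to no member of $\sV(r)$.

Call a vector $(a_0,\ldots,a_m)\in\F_q^{m+1}$ a \emph{block}. The \emph{level} of a nonzero block is the largest $l$ with $a_l\ne0$, and the zero block has level $-1$. Choose a local parameter $\pi_i$ at each $P_i$. Every $f\in\sL(G)$ determines a block at $P_i$ through the expansion
\[
\pi_i^{v_{P_i}(G)}f=a_m+a_{m-1}\pi_i+\cdots+a_0\pi_i^m+\cdots .
\]
Let $\Phi(f)\in(\F_q^{m+1})^n$ be the list of these blocks, and let $\psi(f)\in\F_q^n$ be the list of their entries $a_0$. Both maps are linear. For $f\ne0$ and $0\le l\le m$, exactly $j_l(G+(f))$ blocks of $\Phi(f)$ have level $l$.

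Let $M\subseteq(\F_q^{m+1})^n$ consist of the lists with exactly $X_l$ blocks of level $l$ for each $1\le l\le m$, so that $|M|=q^n\mu$. As $c$ runs over $(\F_q^{m+1})^n$, the sets
\[
N_c=\{f\in\sL(G):\Phi(f)+c\in M\}
\]
have average size $|\sL(G)|\,|M|\,q^{-(m+1)n}$. By Riemann's inequality $\dim\sL(G)\ge r+1-g$, we can fix $c$ with $|N_c|\ge q^{r+1-g-mn}\mu$. Put $C=\psi(N_c)$.

Take distinct $f,f'\in N_c$, and set $\alpha=\Phi(f)+c$, $\beta=\Phi(f')+c$, and $D=G+(f-f')$. If a block $\alpha_i-\beta_i$ of $\Phi(f-f')$ has level $l\ge1$, then either one of $\alpha_i,\beta_i$ has level $l$, or both have the same level $\nu>l$. In particular, one of them has level at least $l$. Since $\alpha,\beta\in M$, these two statements give
\[
j_l(D)\le2X_l+\sum_{\nu>l}X_\nu\quad(1\le l\le m),\qquad
\sum_{l=1}^m(l+1)j_l(D)\le2\sum_{l=1}^m(l+1)X_l .
\]
Thus $D$ satisfies the second condition in Definition \ref{def.V}. But $D\notin\sV(r)$ by the choice of $G$, and so $j_0(D)\ge\delta n$. A block of level $0$ has $a_0\ne0$. Hence $\psi(f)$ and $\psi(f')$ differ in at least $\delta n>0$ positions, which also shows that $|C|=|N_c|$.

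If all $x_l$ vanish, then $M$ is a subspace and each nonempty $N_c$ is a coset of the subspace $N_0$. We may then take $c=0$, and $C$ is linear.
\end{proof}

\section{Asymptotic Upper Bound on the Ratio $|\sV(r)|/h$}\label{sec.count}

Let $B_l$ be the number of places of $F$ of degree $l$, so that $B_1=n$. The following hypothesis is Assumption $1'$ of \cite{NO3}.

\begin{description}
\item[Assumption 1] The field $F$ runs through a sequence along which $g\to\infty$ and $n/g\to\gamma>0$. The real numbers $\gamma_l\ge0$ satisfy $\liminf B_l/g\ge\gamma_l$ for all $l\ge1$.
\end{description}

All $o$-terms refer to this sequence. We recall from \cite[Sections 5.1 and 5.2]{S} that, for $|z|<1/q$, the zeta function of $F$ satisfies
\[
Z(z)=\sum_{D\ge0}z^{\deg D}=\prod_{l\ge1}(1-z^l)^{-B_l}=\frac{L(z)}{(1-z)(1-qz)},
\]
where $L(z)=\prod_{j=1}^{2g}(1-\omega_jz)$ with $|\omega_j|=\sqrt q$, and $L(1/q)=q^{-g}L(1)=hq^{-g}$. The resulting bound $lB_l\le q^l+1+2gq^{l/2}$ gives $\gamma_l\le2q^{l/2}$. Therefore the series in
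\[
H=\frac1\gamma\Bigl(1+\sum_{l\ge1}\gamma_l\log_q\frac{q^l}{q^l-1}\Bigr),\qquad
\eta(z)=\frac1\gamma\sum_{l\ge2}\gamma_l\log_q\frac1{1-z^l}
\]
converge, the latter for $0<z\le1/q$.

\begin{lemma}\label{lem.ratio}
For integers $0\le k,e\le n$, let $A(k,e)$ be the number of positive divisors of degree $k$ whose support contains no rational place outside a given set of $e$ rational places. Under Assumption 1,
\[
\frac{A(k,e)}h\le z^{-k}(1-z)^{-e}\,q^{n(\eta(z)-H+o(1))}\qquad\text{for }0<z\le\frac1q,
\]
where the term $o(1)$ does not depend on $k$, $e$, or $z$.
\end{lemma}

\begin{proof}
Let $n\ge2$ and $u=1-1/n$. For each $j$ we have
\[
\frac{|1-u\omega_j/q|}{|1-\omega_j/q|}\le1+\frac{1}{n(\sqrt q-1)}\le1+\frac3n ,
\]
and consequently
\begin{equation}\label{eq.Z}
Z(u/q)\le2n\,(1+3/n)^{2g}L(1/q)=h\,q^{-n/\gamma+o(n)} .
\end{equation}
The numbers $A(k,e)$ are coefficients of the Euler product with $n-e$ of its factors of degree one removed. Evaluating this product at $uz$ gives
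\[
A(k,e)(uz)^k\le(1-uz)^{-e}\prod_{l\ge2}\bigl(1-(uz)^l\bigr)^{-B_l}.
\]
We divide by the Euler product for $Z(u/q)$. As $u^{-k}\le u^{-n}\le4$, we get
\[
\frac{A(k,e)}{Z(u/q)}\le4z^{-k}(1-z)^{-e}\,(1-u/q)^{B_1}\prod_{l\ge2}\Bigl(\frac{1-(u/q)^l}{1-(uz)^l}\Bigr)^{B_l}.
\]
Here each $B_l$ is the exponent of a number in $(0,1]$, so we may replace it by $B_l'=\min(B_l,\gamma_ln/\gamma)$. The denominators in the product then contribute a factor at most $q^{n\eta(z)}$. The remaining product $\prod_{l\ge1}(1-(u/q)^l)^{B_l'}$ does not involve $k$, $e$, or $z$. Since $B_l'/n\to\gamma_l/\gamma$ and $u\to1$, both from below, dominated convergence applied to its logarithm shows that it equals $q^{n(1/\gamma-H+o(1))}$. Multiplying by (\ref{eq.Z}) proves the lemma.
\end{proof}

For real numbers $p_1,\ldots,p_s\ge0$ with $p_0=1-p_1-\cdots-p_s\ge0$, put
\[
E(p_1,\ldots,p_s)=-\sum_{j=0}^sp_j\log_qp_j,\qquad\text{where }0\log_q0=0 .
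\]
If all $p_jn$ are integers, then a single term of the expansion of $(p_0+\cdots+p_s)^n=1$ yields
\begin{equation}\label{eq.mult}
\frac{n!}{(p_0n)!\cdots(p_sn)!}\le q^{nE(p_1,\ldots,p_s)} .
\end{equation}

\begin{definition}\label{def.S}
For $0\le\sigma<\gamma\delta$, $0\le x\le\sigma/\gamma$, and $\bt\in\sT$, put $b=y+x+\sum_{l=1}^mlt_l$ and
\begin{align*}
S^*(\sigma,x,\bt)={}&E(t_1,\ldots,t_m,b)\\
&+\inf_{0<z\le1/q}\Bigl\{-\Bigl(\frac\sigma\gamma-x\Bigr)\log_qz-b\log_q(1-z)+\eta(z)\Bigr\}.
\end{align*}
This makes sense because $t_1+\cdots+t_m+b<y+\delta+w=1$. Let $I^*(\sigma)$ be the supremum of $S^*(\sigma,x,\bt)$ over these $x$ and $\bt$. We call $\sigma\in[0,\gamma\delta)$ \emph{admissible} if $\sigma=0$ or $I^*(\sigma)\le H$.
\end{definition}

\begin{proposition}\label{prop.count}
Under Assumption 1, let $\sigma$ be admissible, let $\epsilon>0$, and put $r=\lfloor(m+y+\sigma/\gamma-\epsilon)n\rfloor$. Then $|\sV(r)|/h\le q^{-\epsilon n+o(n)}$.
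\end{proposition}

\begin{proof}
Write $D\in\sV(r)$ as $\overline D+D'$, where $\overline D=\sum_i\min(m+1,v_{P_i}(D))P_i$ and $D'\ge0$. Put $t_l=j_l(D)/n$ for $0\le l\le m$. Then $\bt=(t_1,\ldots,t_m)\in\sT$, and the number
\[
x=(\delta-t_0)+\Bigl(w-\sum_{l=1}^m(l+1)t_l\Bigr)
\]
is positive. We have $\deg\overline D=\bigl(m+1-\sum_{l=0}^m(l+1)t_l\bigr)n=(m+y+x)n$, so $k=\deg D'$ satisfies
\begin{equation}\label{eq.k}
0\le k\le(\sigma/\gamma-x-\epsilon)n\le n .
\end{equation}
In particular $0<x<\sigma/\gamma$. Thus $\sV(r)$ is empty if $\sigma=0$, and we may suppose that $I^*(\sigma)\le H$.

Fix the tuple $(j_0(D),\ldots,j_m(D))$, and with it $\bt$, $x$, and $k$. A rational place can occur in $D'$ only if it has coefficient $m+1$ in $\overline D$. The number of such places is
\[
(1-t_0-\cdots-t_m)n=\Bigl(y+x+\sum_{l=1}^mlt_l\Bigr)n=bn .
\]
By (\ref{eq.mult}) there are at most $q^{nE(t_1,\ldots,t_m,b)}$ choices for $\overline D$, and each leaves at most $A(k,bn)$ choices for $D'$. For $0<z\le1/q$, (\ref{eq.k}) gives
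\[
z^{-k}\le q^{-\epsilon n}z^{-(\sigma/\gamma-x)n}.
\]
We insert this in Lemma \ref{lem.ratio} and take the infimum over $z$. The number of $D$ with the given tuple is then at most
\[
h\,q^{n(S^*(\sigma,x,\bt)-H-\epsilon+o(1))}\le h\,q^{-\epsilon n+o(n)},
\]
uniformly in the tuple. There are at most $(n+1)^{m+1}=q^{o(n)}$ tuples.
\end{proof}

\section{The Lower Bounds on $\alpha_q$ and $\alpha_q^{\rm lin}$}\label{sec.main}

The main theorem is now a combination of the two propositions. Recall that $m$, $x_1,\ldots,x_m$, and $\delta$ are arbitrary subject to $x_l\ge0$ and $0<\delta<1-2\sum_l(l+1)x_l$.

\begin{theorem}\label{thm.main}
Under Assumption 1, for every admissible $\sigma$ we have $\alpha_q(\delta)\ge R(\sigma)$, where
\[
R(\sigma)=1-\delta-\frac1\gamma+E(x_1,\ldots,x_m)+\sum_{l=1}^mx_l\bigl(\log_q(q-1)-(l+3)\bigr)+\frac\sigma\gamma .
\]
If $x_1=\cdots=x_m=0$, then also $\alpha_q^{\rm lin}(\delta)\ge R(\sigma)=1-\delta-1/\gamma+\sigma/\gamma$.
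\end{theorem}

\begin{proof}
We may assume that $R(\sigma)>0$. Take $0<\epsilon<R(\sigma)$ and let $r$ be as in Proposition \ref{prop.count}. Then $|\sV(r)|<h$ for all but finitely many fields in the sequence. Proposition \ref{prop.code} supplies codes $C$ of length $n\to\infty$ and relative distance at least $\delta$, which are linear if all $x_l$ vanish. By Stirling's formula,
\begin{align*}
\liminf\frac{\log_q|C|}n\ge{}&y+\frac\sigma\gamma-\epsilon-\frac1\gamma+E(x_1,\ldots,x_m)\\
&+\sum_{l=1}^mx_l\bigl(\log_q(q-1)+l-1\bigr)=R(\sigma)-\epsilon .
\end{align*}
Pass to a subsequence on which the rates and the relative distances converge. Since $\alpha_q$ and $\alpha_q^{\rm lin}$ are nonincreasing and $\epsilon$ is arbitrarily small, the theorem follows.
\end{proof}

It remains to match our notation with that of \cite{NO3}. Let $S$ and $I$ be defined like $S^*$ and $I^*$, but without the summand $\eta(z)$, and put $a=b+\sigma/\gamma-x$. The function $-(a-b)\log_qz-b\log_q(1-z)$ decreases up to $z=1-b/a$ and increases afterwards. Hence
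\begin{equation}\label{eq.S}
S(\sigma,x,\bt)=E(t_1,\ldots,t_m,b)+
\begin{cases}
aE(b/a)&\text{if }b/a\ge1-1/q,\\
a-b\log_q(q-1)&\text{if }b/a\le1-1/q.
\end{cases}
\end{equation}
Moreover, with $\tau_l=1-\sum_{\nu>l}t_\nu$ we have the telescoping identity
\[
E(t_1,\ldots,t_m,b)=\sum_{l=1}^m\tau_lE(t_l/\tau_l)+\tau_0E(b/\tau_0).
\]
So $S$ and $I$ are the functions of \cite[Definitions 5.6 and 5.8]{NO3}. In \cite[Definition 6.2]{NO3} one sets
\[
\Psi=I^{-1}(H)\quad\text{if }\lim_{\sigma\to(\gamma\delta)^-}I(\sigma)>H,\qquad\Psi=0\quad\text{otherwise}.
\]
(When $I(0)>H$ the value $I^{-1}(H)$ does not exist, and we read $\Psi=0$.) Theorem 6.3 of \cite{NO3} asserts that $\alpha_q(\delta)\ge R(\Psi)$. Its Corollary 6.4 asserts that $\alpha_q^{\rm lin}(\delta)\ge R(\Psi)$ for $m=1$ and $x_1=0$.

\begin{corollary}\label{cor.NO}
Under Assumption 1, put $\eta_0=\eta(1/q)$. Then
\[
\alpha_q(\delta)\ge R(\Psi)-\eta_0 ,
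\]
and the same bound holds for $\alpha_q^{\rm lin}(\delta)$ if $x_1=\cdots=x_m=0$. In particular, \cite[Theorem 6.3 and Corollary 6.4]{NO3} hold as stated whenever one takes $\gamma_l=0$ for $l\ge2$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm.main} it suffices to show that $\sigma=\max(0,\Psi-\gamma\eta_0)$ is admissible. Suppose that $\sigma>0$, so that $I(\Psi)=H$. For $0<z\le1/q$ we have $\eta(z)\le\eta_0\le-\eta_0\log_qz$. Therefore $S^*(\sigma,x,\bt)\le S(\Psi,x,\bt)\le H$ for all $0\le x\le\sigma/\gamma$ and $\bt\in\sT$.
\end{proof}

\begin{remark}
Theorem \ref{thm.main} still profits from places of higher degree. Passing from $\gamma_2=\gamma_3=\cdots=0$ to positive values raises $H$ by $\eta_0$. It raises the expression under the infimum in $S^*$ only by $\eta(z)$, which is smaller for $z<1/q$.
\end{remark}

\section{Examples}\label{sec.ex}

The bounds evaluated in \cite[Section 7]{NO3} all have $\gamma_l=0$ for $l\ge2$, so they are instances of Corollary \ref{cor.NO}. Here we exhibit a sequence with $\gamma_2>0$ for which the inequality $\alpha_q(\delta)\ge R(\Psi)$ fails.

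\begin{example}\label{ex.tower}
Let $q=49$. The Garcia-Stichtenoth tower is given by $K_1=\F_q(\xi_1)$ and $K_{i+1}=K_i(\xi_{i+1})$, where
\[
\xi_{i+1}^7+\xi_{i+1}=\frac{\xi_i^7}{\xi_i^6+1}.
\]
By \cite[Section 3]{GS}, the degree $d=[K_i:K_1]$ equals $7^{i-1}$, the genus of $K_i$ is at most $7d$, and the zero of $\xi_1-c$ splits completely in $K_i$ for each of the $42$ elements $c\in\F_q$ with $c^7+c\ne0$. The six nonzero roots of $c^7+c$ satisfy $c^{24}=1$ and are thus squares. So the $42$ elements consist of $18$ nonzero squares and $24$ nonsquares.

Put $F=K_i(\sqrt{\xi_1})$. In $F/K_i$, the $24d$ places above the nonsquares are inert and the $18d$ places above the squares split. Hence $F/K_i$ is quadratic, $F$ has full constant field $\F_q$, and
\[
n\ge36d,\qquad B_2\ge24d .
\]
The extension is tame and can ramify only at zeros and poles of $\xi_1$, whose degrees add up to at most $2d$. The Hurwitz formula gives $g\le15d$. Also $n\le50+14g$ by the Hasse-Weil bound, so $g\to\infty$ as $i\to\infty$. A subsequence therefore satisfies Assumption 1 with
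\[
12/5\le\gamma=\gamma_1\le14,\qquad\gamma_2=1,\qquad\gamma_l=0\quad(l\ge3).
\]
For these parameters,
\[
0<\eta_0=\frac1\gamma\log_q\frac{q^2}{q^2-1}<\frac1\gamma,\qquad H=\frac1\gamma+\log_q\frac q{q-1}+\eta_0 .
\]
\end{example}

\begin{example}\label{ex.false}
For the sequence of Example \ref{ex.tower}, take $m=1$, $x_1=0$, and $\delta=1-1/q$. Then $\sT=\{0\}$, $y=1/q$, $b=1/q+x$, and $a=1/q+\sigma/\gamma$. The concave function $E(b)-b\log_q(q-1)$ has its maximum $\log_q\frac q{q-1}$ at $b=1/q$. Choosing $z=1/q$ in the infimum that defines $S$, we obtain
\[
S(\sigma,x,0)\le E(b)+a-b\log_q(q-1)\le\frac1q+\frac\sigma\gamma+\log_q\frac q{q-1}.
\]
By (\ref{eq.S}), equality holds throughout if $x=0$ and $\sigma/\gamma\ge1/(q(q-1))$. Thus
\[
I(\sigma)=\frac1q+\frac\sigma\gamma+\log_q\frac q{q-1}\qquad\text{for }\frac1{q(q-1)}\le\frac\sigma\gamma<\delta .
\]
The number $1/\gamma+\eta_0-1/q$ lies between $1/14-1/49$ and $5/6$, and hence inside this range of $\sigma/\gamma$. It follows that $\Psi/\gamma=1/\gamma+\eta_0-1/q$, and so
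\[
R(\Psi)=\frac1q-\frac1\gamma+\frac\Psi\gamma=\eta_0>0 .
\]
On the other hand, $\alpha_q(\delta)=\alpha_q^{\rm lin}(\delta)=0$ by the Plotkin bound. So both \cite[Theorem 6.3]{NO3} and \cite[Corollary 6.4]{NO3} fail for these parameters, whereas Corollary \ref{cor.NO} holds with equality.
\end{example}

\begin{remark}
The discrepancy arises in \cite[Proposition 4.2]{NO3}. That proposition counts positive divisors whose support meets the rational places in a prescribed set, say of size $e$. The generating series of these divisors is
\[
\Bigl(\frac z{1-z}\Bigr)^e\prod_{l\ge2}(1-z^l)^{-B_l},
\]
and the estimate stated there accounts only for the first factor. The product over $l\ge2$ is the source of the term $\eta(z)$, which is the only difference between $S^*$ and $S$.
\end{remark}

\end{document}
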